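\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\newcommand{\BH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}

\begin{document}

\title[Estimating the volume of a geodesic complement]{Estimating the volume of a geodesic complement by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every filling closed geodesic on a hyperbolic surface, we determine the volume of the complement of its canonical lift, up to a logarithmic factor, from the distinct subwords of a word representing it.
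\end{abstract}

\maketitle

\section{Introduction}

The tangent lines to a closed geodesic $\gamma$ on a hyperbolic surface $S$ form a knot $\hat\gamma$ in the projective tangent bundle $PT(S)$, the \emph{canonical lift} of $\gamma$. Foulon and Hasselblatt \cite{FH} proved that $M_\gamma=PT(S)\setminus\hat\gamma$ is a hyperbolic manifold of finite volume whenever $\gamma$ fills. The problem of reading this volume off the curve has been attacked from both sides.

From above, Bergeron, Pinsky and Silberman \cite{BPS} gave a bound linear in the length of $\gamma$, and Cremaschi and Rodr\'iguez-Migueles \cite{CR} one linear in its self-intersection number. On the modular surface there is also a bound quadratic in the period of the continued fraction \cite{HR}, recently extended to other templates \cite{PHR}. From below, Rodr\'iguez-Migueles \cite{RM} bounded the volume by the number of homotopy classes of arcs into which a pants decomposition cuts $\gamma$. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete \cite{CKMV} deduced that, on certain closed surfaces, the volume of most geodesics is at least a power of their length.

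These bounds can be very far from each other. Length and self-intersection number are unbounded on families of bounded volume, while the number of arcs is bounded on pairs of simple curves, whose volume is not. Matching estimates are known for special families, such as pairs of simple multicurves \cite{CRY} and some modular knots \cite{RM2}. We know of no earlier two-sided estimate which applies to every filling geodesic, and our aim is to give one.

By a \emph{multicurve} we mean a finite non-empty set of distinct primitive unoriented closed geodesics, not necessarily simple or disjoint. Fix a finite generating set of $\Gamma=\pi_1(S)$, with word length $|\cdot|$. For each component of a multicurve $\gamma$ choose a shortest word $w$ representing its conjugacy class. Let $L$ be the total length of these words, or $2$ if that is larger. Let $F(\gamma)\subset\Gamma\setminus\{1\}$ be the set of elements represented by subwords of the periodic words $\cdots www\cdots$ and of their inverses, and set
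$$\Phi(\gamma)=\sum_{g\in F(\gamma)}\frac1{|g|^2}.$$
Each element is counted once, however often it occurs. If $\Gamma$ is free and we use a basis, then $\Phi(\gamma)=\sum_k p(k)/k^2$, where $p(k)$ is the number of distinct subwords of length $k$.

\begin{theorem}\label{thm-1}
Let $S$ be an orientable complete hyperbolic surface of finite area. There is $C>0$ such that every filling multicurve $\gamma$ in $S$ satisfies
$$\frac{\Phi(\gamma)}{C\log L}\le\vol(M_\gamma)\le C\,\Phi(\gamma)\log L.$$
\end{theorem}

The lower bound comes from a stronger one, which holds for other lifts too. A \emph{lift} of $\gamma$ is a link $\bar\gamma$ in an oriented circle bundle $N\to S$ whose projection runs exactly once along each component of $\gamma$. If $\gamma$ fills, then $N\setminus\bar\gamma$ is hyperbolic of finite volume \cite{CR}. Set
$$F_T(\gamma)=\{g\in F(\gamma):|g|\le T\}\qquad\text{and}\qquad\delta(\gamma)=\sup_{T\ge1}\frac{\#F_T(\gamma)}{T^2}.$$
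In a free group $\delta(\gamma)$ is comparable to $\sup_k p(k)/k$, the \emph{substring complexity} used in data compression \cite{KNP}. Our main result is as follows.

\begin{theorem}\label{thm-main}
For $S$ as in Theorem \ref{thm-1} there is $C>0$ such that, for every filling multicurve $\gamma$:
\begin{itemize}
\item[(a)] every lift $\bar\gamma\subset N$ of $\gamma$ satisfies $\vol(N\setminus\bar\gamma)\ge\delta(\gamma)/C$;
\item[(b)] $\vol(M_\gamma)\le C\,\Phi(\gamma)\log L$.
\end{itemize}
\end{theorem}

Since $\delta\le\Phi\le C\delta\log L$, the volume is also equal to $\delta(\gamma)$ up to a factor $C(\log L)^2$. This has consequences which do not mention subwords. The first one is a weak form of the conjecture of Rodr\'iguez-Migueles \cite[Section 5]{RM} that the canonical lift has the least volume among all lifts to $PT(S)$.

\begin{corollary}\label{cor}
Let $\gamma$ and $\eta$ be filling multicurves in $S$, of word length at most $L$. Then
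\begin{align*}
\vol(M_\gamma)&\le C(\log L)^2\,\vol(N\setminus\bar\gamma)\quad\text{for every lift $\bar\gamma\subset N$ of $\gamma$},\\
\vol(M_{\gamma\cup\eta})&\le C(\log L)^2\,\bigl(\vol(M_\gamma)+\vol(M_\eta)\bigr).
\end{align*}
\end{corollary}

Both halves of Theorem \ref{thm-main} are proved by making a random choice in a large finite cover of $S$. The cover is divided by geodesic walls, and a subword is a segment of $\gamma$ running between two of them.
\begin{itemize}
\item For (a) we cut along each wall with probability about $1/T$. A segment crossing at most $T$ walls survives as one of the resulting arcs with probability about $1/T^2$. The theorem of Agol, Storm and Thurston \cite{AST} turns distinct arcs into volume, as it does in \cite{RM} for pants decompositions.
\item For (b) we order the walls at random. A segment of length $k$ has its two lowest walls at its ends with probability about $2/k^2$. Such segments organise the link into nested tubes, and sorting the tubes costs $O(\log L)$ tetrahedra for each.
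\end{itemize}

\begin{remark}
The left inequality in Theorem \ref{thm-1} is sharp. On a once-punctured torus with standard basis $a,b$, the multicurves $\{a,ba^j\}$ differ by Dehn twists and so have the same volume. The subwords $a^iba^{i'}$ with $0\le i,i'\le j$ contribute at least a constant times $\log j$ to $\Phi$.

We do not prove that the logarithm on the right is needed. However, we always have $\Phi\le CL/\log L$. So the right inequality implies $\vol(M_\gamma)\le CL$, which for closed $S$ is the theorem of \cite{BPS}, and it is sharp for any family whose volume is linear in $L$. See \cite{BrPS} for numerical evidence of linear growth. For surfaces with cusps, note that $L$ can be much larger than the hyperbolic length.
\end{remark}

Section \ref{sec-prelim} fixes terminology and translates subwords into geometry. Section \ref{sec-tools} collects the facts on simplicial volume that we need. The results above are proved in Section \ref{sec-proof}; for the upper bound we first assume that $S$ has cusps and then reduce the closed case to that one. Section \ref{sec-modular} gives a version for modular links.

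\section{Preliminaries}\label{sec-prelim}

From now on $S$ is as in Theorem \ref{thm-1}. The letter $C$ stands for positive constants which are independent of $\gamma$ and may change from one occurrence to the next.

\subsection{Terminology}
A multicurve \emph{fills} if its complement consists of discs and once-punctured discs. We write $\vec\gamma\subset T^1S$ for the link formed by all unit vectors tangent to $\gamma$, in both directions. Thus $T^1S\setminus\vec\gamma$ is a double cover of $M_\gamma$.

Consider a smooth path of complete negatively curved metrics in which the components of $\gamma$ all have geodesic representatives. These representatives vary smoothly and never have tangencies, so $\hat\gamma$ only changes by an isotopy. In particular $M_\gamma$ does not depend on the hyperbolic metric; compare \cite[Section 2.1]{RM}. If $S$ has cusps we may therefore open them into funnels, and unless we say otherwise we do so. In all cases $\Gamma$ then acts cocompactly on the convex hull of its limit set in $\BH^2$. We fix a point $o$ in this hull.

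If $S$ has cusps, we fix an ideal triangulation $\tau$ and realise its edges by complete geodesics which cut the convex core into right-angled hexagons. A \emph{gate} is an edge of $\tau$ together with a direction in which to cross it. The gates are the vertices of a directed graph $G$, with an arrow for each way of entering a triangle through one side and leaving through another. Every gate has two incoming and two outgoing arrows.

A \emph{wall system} is the family of all lifts to $\BH^2$ of the edges of $\tau$ if $S$ has cusps, or of one fixed simple closed geodesic if $S$ is closed. The distance between distinct walls is bounded away from zero, and only the identity of $\Gamma$ preserves two distinct walls.

\subsection{Subwords and geodesics}
For $R>0$, let $F^R(\gamma)$ be the set of those $g\in\Gamma$ for which some geodesic in $\BH^2$ covering a component of $\gamma$ meets both balls $B(o,R)$ and $B(go,R)$.

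\begin{lemma}\label{lem-words}
There is $R_0$, independent of $\gamma$, with $F(\gamma)\subset F^{R_0}(\gamma)$. For every $R$ there is $C_R$ with
\begin{equation}\label{eq-FR}
\sum_{g\in F^R(\gamma)}\frac1{(1+|g|)^2}\le C_R\,\Phi(\gamma).
\end{equation}
Moreover $1\le\delta(\gamma)\le\Phi(\gamma)\le C\,\delta(\gamma)\log L$ and $\Phi(\gamma)\le CL/\log L$.
\end{lemma}

\begin{proof}
If $w$ is shortest in its conjugacy class, a path in the Cayley graph reading $\cdots www\cdots$ is a $|w|$-local geodesic. It is therefore a uniform quasi-geodesic if $|w|$ is large \cite[III.H.1.13]{BH}. There are only finitely many other words, and they represent elements of infinite order. So all these paths are uniform quasi-geodesics, and their images under the orbit map lie at Hausdorff distance less than some $R_0$ from the corresponding geodesics in $\BH^2$.

This gives $F(\gamma)\subset F^{R_0}(\gamma)$. It also gives $F^R(\gamma)\subset E\,(F(\gamma)\cup\{1\})\,E$, where $E$ is the finite set of elements moving $o$ by at most $R+R_0$. Since $1\le\delta\le\Phi$ by definition, \eqref{eq-FR} follows.

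A subword representing an element of length at most $T$ has at most $CT$ letters, and there are at most $2L$ subwords with a given number of letters. Hence $\#F_T\le CLT$, and the elements with $2^j\le|g|<2^{j+1}$ contribute at most $\min\{4\delta,\,CL2^{-j}\}$ to $\Phi$. Summing over $j$ gives $\Phi\le C\delta\log L$. Finally, for small $\epsilon$ there are at most $\sqrt L$ elements of length at most $\epsilon\log L$, and the longer ones contribute at most $CL/\log L$.
\end{proof}

\section{Some ways to estimate simplicial volume}\label{sec-tools}

Let $v_3$ be the volume of the regular ideal tetrahedron. We write $\|X\|$ for the simplicial volume of a compact orientable $3$-manifold whose boundary consists of tori. We identify link complements with link exteriors and truncate cusps and funnels without comment.

\subsection*{(V1) Cover, fill and decompose}
The number $\|X\|$ is at most the number of tetrahedra in any triangulation of $X$. It is multiplicative under finite covers and does not increase under Dehn filling. If $X$ is irreducible with non-empty incompressible boundary, then $v_3\|X\|$ is the total volume of the hyperbolic pieces of its JSJ decomposition. See \cite[Chapter 6]{Th} and \cite{Gr,So}. A hyperbolic $3$-manifold with $j$ cusps has volume at least $jv_3$ \cite{Ad}.

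\subsection*{(V2) Cut along a surface}
Let $M$ be a compact $3$-manifold whose interior is hyperbolic of finite volume, and let $V\subset M$ be an essential surface. Cut $M$ along $V$, and let $D$ be the double of the result along the two copies of $V$. Then $\vol(M)\ge\frac{v_3}2\|D\|$, by \cite[Theorem 9.1]{AST}.

\subsection*{(V3) Count homotopy classes}
The next lemma is a version, for an arbitrary base, of the step which Rodr\'iguez-Migueles \cite{RM} carries out for doubled pairs of pants.

\begin{lemma}\label{lem-classes}
Let $Z\to\Sigma$ be an oriented circle bundle over a compact connected oriented surface with $\chi(\Sigma)<0$. Let $\Lambda\subset Z$ be a link with $h$ components, whose projections represent distinct primitive unoriented free homotopy classes. Then $\|Z\setminus\Lambda\|\ge h-3|\chi(\Sigma)|$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. The manifold $Z$ is irreducible and no component of $\Lambda$ lies in a ball, so $X=Z\setminus\Lambda$ is irreducible. It is not a solid torus, so its boundary is incompressible. Let $\CT$ consist of the JSJ tori and the boundary tori of $X$. The members of $\CT$ which are incompressible in $Z$ are isotopic to disjoint vertical tori. These lie over at most $3|\chi(\Sigma)|$ homotopy classes of curves. Let $\lambda$ be a component of $\Lambda$ whose projection is in none of these classes.

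Suppose that $T\in\CT$ contains a curve whose projection is homotopic to a non-zero power of the projection of $\lambda$. We claim that $T$ bounds a solid torus in $Z$ containing $\lambda$. Indeed, $T$ is compressible in $Z$ by the choice of $\lambda$. It does not lie in a ball, so it bounds a solid torus. This solid torus contains a component of $\Lambda$, because $T$ is incompressible in $X$. That component is $\lambda$, because the projections are primitive and distinct.

Among the solid tori containing $\lambda$ and bounded by a member of $\CT$, choose a maximal one $U$. Let $P$ be the JSJ piece adjacent to $U$ from the outside. We show that $P$ is hyperbolic. Suppose instead that it is Seifert fibred, with regular fibre $\varphi$.

If $\varphi$ is not a meridian of $U$, then it is homotopic to a non-zero power of $\lambda$. By the claim, any other boundary torus of $P$ would bound a solid torus containing $P\cup U$, contradicting maximality. So $Z=P\cup U$. Then $\varphi$ generates a normal subgroup of $\pi_1(Z)$, whose image in $\pi_1(\Sigma)$ is non-trivial, cyclic and normal. This is impossible.

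If $\varphi$ is a meridian of $U$, let $T$ be any other boundary torus of $P$. A fibre on $T$ bounds a disc in $P\cup U$. Compressing $T$ along it gives a sphere, which bounds a ball in $Z$. By maximality, the side of $T$ containing $P\cup U$ is not a solid torus. So the ball is the union of the other side $E_T$ with a neighbourhood of the disc, and $\pi_1(E_T)$ is normally generated by $\varphi$. By van Kampen's theorem, $\pi_1(Z)$ is obtained from $\pi_1(P)$ by killing $\varphi$ and the groups $\pi_1(T)$. It is thus the fundamental group of a $2$-orbifold with one boundary circle, that is, a free product of cyclic groups. This is impossible too, since $\pi_1(Z)$ is not cyclic and has non-trivial centre.

So $\partial U$ is a cusp of a hyperbolic piece. The image of $\pi_1(\partial U)$ in $\pi_1(\Sigma)$ is generated by the projection of $\lambda$, so different $\lambda$ give different cusps. We conclude by (V1).
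\end{proof}

\subsection*{(V4) Glue along pairs of pants}
Fix finitely many compact $3$-manifolds, each with a family of disjoint pairs of pants in its boundary. Take finite covers of them, of total degree $d$, to which these pants lift homeomorphically. If $X$ is obtained by gluing these covers along the pants, then $X$ has a triangulation with at most $Cd$ tetrahedra.

To see this, triangulate the fixed manifolds and lift the triangulations. Up to isotopies which need not fix the boundary, there are only finitely many homeomorphisms between two pairs of pants. So each gluing can be realised by inserting a triangulated collar from a finite list.

\subsection*{(V5) Sort}
A \emph{move} on a pants decomposition of a punctured disc replaces one curve by another one meeting it twice. The use of such moves to bound volume from above is due to Agol \cite{Ag}.

Suppose that the punctures are points of the plane with distinct $x$-coordinates and distinct $y$-coordinates. The isotopy class of a convex curve is determined by the set of punctures it encloses. Call a pants decomposition \emph{horizontal} if its curves are convex and each encloses a set of punctures which are consecutive in the $y$-order. Define \emph{vertical} in the same way, using the $x$-order.

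\begin{lemma}\label{lem-sort}
In a disc with $m\ge2$ punctures, any horizontal pants decomposition can be joined to any vertical one by at most $Cm\log m$ moves.
\end{lemma}

\begin{proof}
Horizontal decompositions correspond to binary trees whose leaves are the punctures in $y$-order, and rotations of trees are moves. Any binary tree can be turned into a comb by at most $m$ rotations. So any two horizontal decompositions are joined by at most $2m$ moves, and so are any two vertical ones.

We now imitate merge sort. Split the punctures by a horizontal line into halves $B$ and $B'$, and pass to a horizontal decomposition containing the curves around them. Apply induction inside each of these curves, to reach the decomposition by curves around the terminal segments of $B$ and of $B'$ in the $x$-order.

Let $A_i$ consist of the first $i$ punctures in the $x$-order, and set $B_i=B\setminus A_i$ and $B'_i=B'\setminus A_i$. Let $\CP_i$ consist of the convex curves around $A_1,\dots,A_i$, around the terminal segments of $B_i$ and of $B_i'$, and around $B_i\cup B'_i$. We ignore repetitions and inessential or peripheral curves. We have reached $\CP_0$, and $\CP_m$ is vertical.

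To go from $\CP_i$ to $\CP_{i+1}$, suppose that the next puncture belongs to $B$. First replace the curve around $B_i$ by the one around $B_{i+1}\cup B'_i$. Then replace the curve around $B_i\cup B'_i$ by the one around $A_{i+1}$. The two curves in each replacement are cut out by a quadrant and a half-plane, or by two half-planes, so they meet twice. If one of $A_i$, $B_{i+1}$, $B_i'$ is empty, the corresponding replacement is not needed.

The number of moves thus satisfies $D(m)\le D(\lfloor m/2\rfloor)+D(\lceil m/2\rceil)+Cm$, and the lemma follows.
\end{proof}

\section{The bounds}\label{sec-proof}

\subsection{The lower bound}
Fix a wall system. Let $\CN(T)$ be the number of $\Gamma$-orbits of ordered pairs of distinct walls which are crossed by a common geodesic covering a component of $\gamma$, and which are separated by fewer than $T$ walls. This number is finite and depends only on the topology, not on the metric.

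\begin{proposition}\label{prop-lower}
If $\bar\gamma\subset N$ is a lift of a filling multicurve $\gamma$, then for every integer $T\ge1$
$$\vol(N\setminus\bar\gamma)\ge\frac{v_3}2\left(\frac{\CN(T)}{16T^2}-6|\chi(S)|\right).$$
\end{proposition}

\begin{proof}
In this proof we straighten the walls in the original metric, in which $\bar\gamma$ projects to a geodesic. A geodesic crosses each wall at most once.

Choose a representative of each orbit counted by $\CN(T)$. There is a normal subgroup $\Gamma'\subset\Gamma$ of finite index $n$ such that, for each representative, its two walls and the walls between them are pairwise inequivalent under $\Gamma'$. Indeed, there are finitely many pairs of distinct walls $W,hW$ to separate, and $\Gamma$ is residually finite. If the stabiliser of $W$ is trivial, we require $h\notin\Gamma'$. If it is $\langle a\rangle$, then $[h,a]\ne1$ and we require $[h,a]\notin\Gamma'$, which implies $h\notin\Gamma'\langle a\rangle$. By normality the same property holds for all translates of the representatives. These form $n\,\CN(T)$ orbits under $\Gamma'$.

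Let $S'$, $N'$, $\gamma'$ and $\bar\gamma'$ be the corresponding covers. The walls project to disjoint simple geodesics in $S'$. Select each of them independently with probability $q=1/(2T)$. For each of our $\Gamma'$-orbits, the probability that its two walls are selected and those in between are not is at least $q^2(1-q)^T\ge1/(8T^2)$. So there is a selection for which this happens at least $n\,\CN(T)/(8T^2)$ times. The selected geodesics then cut $\gamma'$ into arcs representing at least
$$A=\frac{n\,\CN(T)}{16T^2}$$
unoriented homotopy classes, where endpoints may slide along the cuts.

Let $V\subset N'\setminus\bar\gamma'$ be the preimage of the selected geodesics. If a component of $\bar\gamma'$ lies over one of them, we first push it off by a small isotopy. Since $\gamma'$ fills, $V$ consists of tori or annuli with at least one puncture each.

We check that $V$ is incompressible, and hence essential. A compressing disc lifts to the pull-back $\BH^2\times S^1$ of the bundle, with boundary on the annulus over a wall. This annulus is $\pi_1$-injective, so the boundary bounds a disc in it as well. The two discs form a sphere, which bounds a ball. The components of the preimage of $\bar\gamma'$ are properly embedded lines, each crossing the annulus at most once. So none of them crosses the sphere. The second disc therefore contains no puncture, and the compression was trivial.

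Cut along $V$ and double. The result is a link complement in a circle bundle over a surface $\Sigma$, namely the double of the cut-open surface $S'$. We have $\chi(\Sigma)=2n\chi(S)$, and every component of $\Sigma$ has negative Euler characteristic. Keep one doubled arc for each homotopy class of arcs, and fill in all other components of the link.

The projections of the components we keep are primitive and distinct. Indeed, with the cusps opened into funnels, each class of arcs has a unique representative orthogonal to the cuts, and these representatives double to distinct primitive closed geodesics in $\Sigma$. By (V2), (V1) and Lemma \ref{lem-classes},
$$n\vol(N\setminus\bar\gamma)\ge\frac{v_3}2\bigl(A-6n|\chi(S)|\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(a)]
If $S$ has cusps, take the wall system given by $\tau$. By compactness there are $T_0,\theta>0$ such that every segment of length $T_0$ of a complete geodesic in the convex hull crosses a wall at an angle of at least $\theta$.

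If $S$ is closed, take the three wall systems given by three simple closed geodesics, any two of which fill. Every complete geodesic crosses at least one of any two of them transversally. By compactness there are $T_0,\theta>0$ such that every segment of length $T_0$ crosses walls of at least two of the three systems at an angle of at least $\theta$.

Now let $g\in F_T(\gamma)$. By Lemma \ref{lem-words}, a geodesic covering a component of $\gamma$ passes within $R_0$ of both $o$ and $go$. It crosses a wall $W$ at bounded distance from $o$ and a wall $W'$ at bounded distance from $go$, both at angles of at least $\theta$. We may take $W$ and $W'$ in the same system, since two pairs out of three systems have a common member. Apart from boundedly many $g$, the two walls are distinct. They are separated by fewer than $CT$ walls.

The nearest-point projections to $W$ of our geodesic and of $W'$ are intervals of bounded length, and they intersect. Hence $o$ is at bounded distance from the foot on $W$ of the common perpendicular of $W$ and $W'$. In the same way $go$ is at bounded distance from the other foot. So the $\Gamma$-orbit of $(W,W')$ determines $g$ up to boundedly many choices.

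Applying Proposition \ref{prop-lower} to each system, we get
$$\#F_T(\gamma)\le CT^2\bigl(\vol(N\setminus\bar\gamma)+1\bigr).$$
Since the volume is at least $v_3$, the claim follows.
\end{proof}

\subsection{The upper bound}
We first work under the
\begin{quote}
{\bf additional assumption} that $S$ has cusps.
\end{quote}
Each orientation of each component of a multicurve $\gamma$ determines a primitive closed path in the graph $G$, and these paths are distinct. Let $\ell$ be their total length. Let $p_G(k)\le\ell$ be the number of paths of length $k$ in $G$ which occur in them when they are traversed periodically. Set $\Psi(\gamma)=\sum_kp_G(k)/k^2$.

\begin{proposition}\label{prop-upper}
Every multicurve $\gamma$ satisfies $\|T^1S\setminus\vec\gamma\|\le C\,\Psi(\gamma)\log\ell$, where $C$ depends only on the topological type of $(S,\tau)$.
\end{proposition}

\begin{proof}
Add to $\gamma$ a fixed multicurve which uses every arrow of $G$ at least twice. This changes $\ell$ and $\Psi$ by bounded amounts and does not decrease the simplicial volume. So we may assume that $\gamma$ itself has this property.

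\subsection*{Step 1: Put the link into flow boxes}
The following construction is the usual one behind templates \cite{BW}. For a lift of a gate $e$ to $\BH^2$, let $I^+(e)$ and $I^-(e)$ be the smallest closed arcs at infinity containing the limit points in front of it and behind it. The unit vectors based on $e$ whose geodesics run from $I^-(e)$ to $I^+(e)$ form a square $Q_e=I^+(e)\times I^-(e)$, with horizontal coordinate $x$ and vertical coordinate $y$. We view the $Q_e$ as disjoint squares in $T^1S$, transverse to the geodesic flow.

Let $u$ be a path in $G$ from $e$ to $f$, lifted to $\BH^2$. The geodesics in the rectangle
$$R_u=I^+(f)\times I^-(e)$$
follow $u$. They meet $Q_e$ in a vertical strip and $Q_f$ in a horizontal strip. Extending $u$ forwards gives a vertical substrip of $R_u$, and extending it backwards gives a horizontal substrip. If neither of two forward extensions extends the other, their strips are disjoint, and likewise for backward extensions. The strands of $\vec\gamma$ which follow $u$ are punctures in the interior of $R_u$.

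For each arrow $b$, the flow segments through $R_b$ form a \emph{tube} joining two squares. Enlarge each $Q_e$ slightly to a disc $D_e$, and thicken it along the flow to $D_e\times[0,1]$. The union $H$ of the tubes and the thickened discs contains $\vec\gamma$ and does not depend on $\gamma$. Its boundary consists of annuli tangent to the flow and of pairs of pants, one in each $D_e\times\{0\}$ and one in each $D_e\times\{1\}$.

\subsection*{Step 2: Choose a cover and order its gates}
Each component of $\gamma$ gives an immersed circle in the graph dual to $\tau$. By Marshall Hall's theorem (see \cite{St}), this circle lifts to an embedded one in some finite cover. Choose a regular cover $S'$ of finite degree $n$ which dominates all these covers and whose dual graph has girth at least $\ell$. Lift everything to $S'$.

Our closed paths lift to closed paths which visit each gate at most once. We call these \emph{cycles}. They have total length $n\ell$, so there are at most $n$ of them. At most $\ell$ cycles pass through any gate.

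Put a total order on the gates of $S'$. A \emph{block} is a subpath $(e_0,\dots,e_k)$ of a cycle, with $k\ge1$ and going around at most once, whose interior gates are all higher than both $e_0$ and $e_k$. Each cycle contains exactly one \emph{closed} block, which starts and ends at its lowest gate.

Choose the order uniformly at random, as is done for randomized search trees \cite{SA}. A non-closed subpath of length $k$ has $k+1$ distinct gates, so it is a block with probability $2/(k(k+1))$. There are at most $n\,p_G(k)$ such subpaths. Hence we can fix an order for which
\begin{equation}\label{eq-blocks}
\#\{\text{blocks}\}\le n+2n\,\Psi(\gamma).
\end{equation}

\subsection*{Step 3: Get a pants decomposition in each tube}
Let $u=(e_0,\dots,e_k)$ be a non-closed block, and suppose that $e_k$ is higher than $e_0$. Follow any cycle containing $u$ beyond $e_k$, up to the first gate lower than $e_k$. The extended path is again a block, and we call the blocks obtained in this way the \emph{children} of $u$. Their rectangles are disjoint vertical strips in $R_u$, which together contain all its punctures. We order them from left to right.

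If instead $e_0$ is higher than $e_k$, we define the children by extending backwards, up to the first gate lower than $e_0$. Their rectangles are horizontal strips, which we order from bottom to top. A closed block has no children, and its rectangle contains a single puncture.

We define a family $\CC(u)$ of rectangles in $R_u$ by downward induction on the length of $u$. It contains $R_u$. If $u$ has children $u_1,\dots,u_s$, it also contains the families $\CC(u_i)$ and, for each $i$, the smallest rectangle containing $R_{u_1},\dots,R_{u_i}$.

These rectangles are nested or disjoint, and they divide the punctures in a binary fashion. Discard those containing only one puncture, and identify those containing the same punctures. The boundaries of the remaining ones are $\partial R_u$ and a pants decomposition of the punctured rectangle $R_u$.

Every arrow $b$ is a block, so we have a pants decomposition of the punctured cross-section of every tube. At a gate $e$, the families $\CC(b)$ of the two incoming arrows give a pants decomposition $\CP_e^-$ of the punctured disc $D_e$. Those of the two outgoing arrows give another one, $\CP_e^+$.

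\subsection*{Step 4: Compare the two decompositions at a gate}
Fix $e$. Follow a cycle through $e$ backwards, up to the first gate which is not higher than $e$. This gives a block ending at $e$, which we call a \emph{row}. The rectangles of the rows are disjoint horizontal strips in $Q_e$ containing all punctures. Following cycles forwards, we similarly get \emph{columns}, which give vertical strips. A \emph{cell} is an intersection of a row strip and a column strip which contains a puncture. Let $m_e\le\ell$ be the number of cells.

Suppose that a cell comes from a row $u$ and a column $v$. There are two possibilities.
\begin{itemize}
\item The blocks $u$ and $v$ are not closed. Then $uv$ is a block whose lowest interior gate is $e$. It is a child of both $u$ and $v$, and the cell is $R_{uv}$.
\item The blocks $u$ and $v$ are the same closed block, based at $e$. Then the row, the column and the cell all contain a single puncture.
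\end{itemize}
Each block accounts for at most two cells in the whole of $S'$, so
\begin{equation}\label{eq-cells}
\sum_e m_e\le2\,\#\{\text{blocks}\}.
\end{equation}

Start from an incoming arrow at $e$ and pass repeatedly to children. The blocks are extended backwards until they become rows, and the children of a non-closed row are its cells. The same holds for outgoing arrows and columns. Hence $\CP_e^-$ and $\CP_e^+$ agree on and inside each cell. Every other curve of $\CP_e^-$ bounds a rectangle containing either the cells in some consecutive rows, or the first few cells of one row. The same is true for $\CP_e^+$, with columns in place of rows.

Shrink each cell to its centre and apply the map $(x,y)\mapsto(x+\epsilon y,\,y+\epsilon x)$, with $\epsilon>0$ small. Convex curves remain convex. The $y$-order now runs through the centres row by row, each from left to right. The $x$-order runs through them column by column, each from bottom to top. So $\CP_e^-$ becomes horizontal and $\CP_e^+$ becomes vertical.

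By Lemma \ref{lem-sort}, they are joined by at most $Cm_e\log\ell$ moves. By \eqref{eq-blocks} and \eqref{eq-cells}, the total number of moves over all gates is
\begin{equation}\label{eq-moves}
\mu\le Cn\,\Psi(\gamma)\log\ell.
\end{equation}

\subsection*{Step 5: Count tetrahedra}
Perform the moves for the gate $e$ at successive times in $D_e\times[0,1]$, and keep the decompositions constant along the tubes. Each curve sweeps out a surface, from the move which creates it to the move which replaces it. The boundaries of the cross-sections of the tubes are among these curves, and we also include the annuli $\partial D_e\times[0,1]$.

All these disjoint surfaces are annuli. Indeed, a curve which was never replaced would lie in a single tube after every gate. The two or more cycles that it encloses would then follow the same arrows forever, which is impossible for distinct cycles.

Let $X$ be the exterior in $T^1S'$ of the link $\vec\gamma\,'$ and of these annuli. A regular neighbourhood of an annulus is a solid torus, so $T^1S'\setminus\vec\gamma\,'$ is a Dehn filling of $X$. The manifold $X$ is made of the following pieces, glued along pairs of pants:
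\begin{itemize}
\item the exterior of the preimage of $H$, which is a cover of degree $n$ of a fixed manifold;
\item for each move, a copy of another fixed manifold, namely a four-holed sphere times an interval with two curves meeting twice removed, one from each end;
\item products of a pair of pants with an interval.
\end{itemize}
A chain of products cannot close up, because its outer cuff would sweep out a torus. So the products can be absorbed into the gluings. By (V1), (V4) and \eqref{eq-moves},
$$n\,\|T^1S\setminus\vec\gamma\|\le\|X\|\le C(n+\mu)\le Cn\,\Psi(\gamma)\log\ell.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(b)]
Suppose first that $S$ has cusps, and fix a lift to $\BH^2$ of each gate. A path of length $k$ counted by $p_G(k)$ lifts to a path from one of the chosen lifts $\tilde e$ to a translate $g\tilde f$ of a chosen lift. The triple $(\tilde e,g,\tilde f)$ determines the path, because the graph dual to the lifted triangulation is a tree. Since the hexagons are compact, we have $g\in F^R(\gamma)$ for a fixed $R$, and $1+|g|\le Ck$. So $\Psi(\gamma)\le C\Phi(\gamma)$ by \eqref{eq-FR}. Also $\ell\le CL$, and the claim follows from Proposition \ref{prop-upper}.

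\subsubsection*{What if $S$ is closed?}
We puncture $S$ at random. Fix a geodesic triangulation of $S$, and small disjoint discs around its vertices such that moving the vertices within these discs gives an isotopic geodesic triangulation. Move each vertex to a uniformly distributed point of its disc. Call the resulting triangulation $\tau$, and let $S^\circ$ be the complement of its vertices. The topological type of $(S^\circ,\tau)$ is fixed. Almost surely $\gamma\subset S^\circ$, and then $M_\gamma$ is a Dehn filling of $PT(S^\circ)\setminus\hat\gamma$.

We claim that $\hat\gamma$ is isotopic in $PT(S^\circ)$ to the canonical lift for a hyperbolic metric on $S^\circ$. In a disc around each puncture, small enough to miss $\gamma$, replace the metric $dr^2+\sinh^2(r)\,d\vartheta^2$ by $dr^2+f(r)^2d\vartheta^2$. Here $f>0$ and $f''>0$, with $f=\sinh$ near the boundary of the disc and $f$ a multiple of $e^r$ near $r=-\infty$. We get a complete negatively curved metric $\rho$ with cusps, for which $\gamma$ is still geodesic. The hyperbolic metric in its conformal class is $e^{2\omega}\rho$ with $\omega$ bounded. The metrics $e^{2t\omega}\rho$ with $0\le t\le1$ are complete and negatively curved, so the claim follows from the discussion in Section \ref{sec-prelim}.

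Proposition \ref{prop-upper} therefore applies. The sequences of edges of $\tau$ crossed by $\gamma$ do not backtrack, so they are the closed paths in $G$ associated with $\gamma\subset S^\circ$. Their total length is $\ell\le CL$. It remains to show that the expected value of $\Psi(\gamma)$ is at most $C\Phi(\gamma)$.

Lift $\tau$ to the universal cover $\BH^2$ of $S$, and fix lifts of the gates. As before, a path of length $k$ counted by $p_G(k)$ gives a triple $(\tilde e,g,\tilde f)$ with $g\in F^R(\gamma)$ and $1+|g|\le Ck$. We choose $R$, independently of the random choice, so that $B(o,R)$ contains the chosen lifts. This time the triple need not determine the path. Let $K_g$ be the convex hull of $B(o,R)\cup B(go,R)$, and let $m(g)$ be the number of vertices of the lifted triangulation in $K_g$.

In the Klein model, geodesics are zero sets of affine functions. Suppose that two geodesics cross $\tilde e$ and $g\tilde f$, and that their affine functions have the same signs on these $m(g)$ vertices. Interpolating linearly, we move the segment between $\tilde e$ and $g\tilde f$ of one geodesic to that of the other without passing through a vertex. So the two segments cross the same sequence of edges. Since $m\ge2$ planes through the origin cut $\mathbb R^3$ into at most $m^2$ regions, each triple comes from at most $m(g)^2$ paths.

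For an integer $s\ge0$, consider the points of $K_g$ whose projection to the segment $[o,go]$ is at distance between $s$ and $s+1$ from the nearer endpoint. This set has area at most $Ce^{-s}$ and is covered by two balls of bounded radius. So the number $m_s$ of vertices in it is bounded, and is non-zero with probability at most $Ce^{-s}$. By Minkowski's inequality,
$$\mathbb E\bigl[m(g)^2\bigr]^{1/2}\le\sum_s\mathbb E\bigl[m_s^2\bigr]^{1/2}\le\sum_sCe^{-s/2}\le C.$$
Together with \eqref{eq-FR}, this gives
$$\mathbb E[\Psi(\gamma)]\le C\sum_{g\in F^R(\gamma)}\frac{\mathbb E[m(g)^2]}{(1+|g|)^2}\le C\,\Phi(\gamma).$$
Some choice of vertices does at least as well as the average, and the proof is complete.
\end{proof}

The other statements of the introduction now take only a few lines.

\begin{proof}[Proof of Theorem \ref{thm-1} and Corollary \ref{cor}]
By Lemma \ref{lem-words} we have $\Phi\le C\delta\log L$. Theorem \ref{thm-1} follows from Theorem \ref{thm-main}, applied to the canonical lift. We also get
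$$\vol(M_\gamma)\le C\,\delta(\gamma)(\log L)^2.$$
Combining this with Theorem \ref{thm-main}\,(a) gives the first inequality of the corollary. For the second, apply it to $\gamma\cup\eta$ and use $\delta(\gamma\cup\eta)\le\delta(\gamma)+\delta(\eta)$.
\end{proof}

\section{A version for modular links}\label{sec-modular}

The unit tangent bundle $Y$ of the modular surface is the complement of the trefoil. The closed orbits of its geodesic flow correspond to primitive cyclic words in two letters which use both letters; the letters record left and right turns in the Farey tessellation \cite{Gh}. A \emph{modular link} is a finite non-empty union of closed orbits. Its complement in $Y$ is hyperbolic \cite{FH,BPS}.

\begin{corollary}
There is $C>0$ with the following property. Let $K$ be a modular link whose words have total length $L$, and let $p_K(k)$ be the number of distinct subwords of length $k$ of the corresponding periodic words. Then
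$$\frac1C\,\sup_k\frac{p_K(k)}k\le\vol(Y\setminus K)\le C\log L\sum_k\frac{p_K(k)}{k^2}.$$
\end{corollary}

\begin{proof}
The commutator subgroup of $\mathrm{PSL}_2(\mathbb Z)$ gives a regular cover of degree $6$ by a once-punctured torus $S$, and the Farey tessellation descends to an ideal triangulation with six gates. Let $K'\subset T^1S$ be the preimage of $K$, and let $\gamma$ be the multicurve to which it projects. Then $K'$ is contained in $\vec\gamma$ and contains a lift of $\gamma$.

The multicurve $\gamma$ fills. Otherwise there would be exactly one essential simple closed curve with zero intersection number with $\gamma$. It would be invariant under the deck group, which fixes no slope.

A path in $G$ is determined by its first gate and its sequence of turns. Allowing for both orientations, we get $p_K(k)\le p_G(k)\le12\,p_K(k)$ and $\ell\le12L$. The upper bound now follows from (V1) and Proposition \ref{prop-upper}. Since $p_G$ is non-decreasing, $\CN(2k)\ge k\,p_G(k)$. The lower bound follows from (V1), Proposition \ref{prop-lower} and the fact that the volume is at least $v_3$.
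\end{proof}

For example, suppose that the word of a modular knot is a piece of length $L$ of an infinite word with $O(k)$ subwords of length $k$, such as the Thue--Morse word. Then $p_K(k)\le\min\{Ck,L\}$, and the volume is $O((\log L)^2)$. For the Thue--Morse word, the hyperbolic length and the period of the continued fraction are both comparable to $L$, so the upper bounds of \cite{BPS} and \cite{HR} give only $O(L)$ and $O(L^2)$. At the other extreme, a de Bruijn word of length $L=2^k$ has $p_K(k)=L$, and its volume lies between $L/(C\log L)$ and $CL$.

\end{document}
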